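\documentclass{article}

\usepackage{amsthm, amsmath, amsfonts, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{define}{Definition}[section]
\newtheorem{lemma}[define]{Lemma}
\newtheorem{thmcoro}[thm]{Corollary}

\newcommand{\bh}{\widetilde{\alpha}}
\newcommand{\link}{\rightsquigarrow}

\title{Hamilton cycles and bipartite holes:\\ halving the minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McDiarmid and Yolov proved that a graph $G$ on $n\ge3$ vertices is Hamiltonian
if its minimum degree $\delta(G)$ is at least its bipartite-hole-number $\bh(G)$.
We show that half of this degree is enough once $n\ge 5\bh(G)$,
and that the new degree bound is best possible.

More precisely, suppose that $n\ge5(s+t-1)$ and that every $s$ vertices send an edge to every $t$ other vertices.
Then minimum degree $\min\{s,t\}$ forces a Hamilton cycle, where the earlier theorem asks for $s+t-1$.
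For 2-connected graphs of any order, we find the exact bound on $\bh$ that forces a Hamilton cycle,
given bounds on the connectivity, the stability number and the degree sums of non-adjacent pairs.
This contains theorems of Chv\'atal and Erd\H{o}s, of Nash-Williams, and of Ellingham, Huang and Wei.
We also obtain a condition for edge-disjoint Hamilton cycles.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction and statement of results}

The model for most sufficient conditions for Hamiltonicity is Dirac's theorem~\cite{dirac}:
a graph $G$ on $n\ge3$ vertices has a Hamilton cycle if its minimum degree $\delta(G)$ is at least $n/2$.
McDiarmid and Yolov~\cite{MY} replaced $n/2$ by a parameter that can be far smaller.

\begin{define}
Two vertex sets are \emph{remote} if they are disjoint and no edge joins them.
An \emph{$(s,t)$-bipartite-hole} is a pair of remote sets of sizes $s$ and $t$.
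The \emph{bipartite-hole-number} $\bh(G)$ is the minimum of $s+t-1$ over all
positive integers $s,t$ for which $G$ has no such hole.
\end{define}

\begin{thm}[McDiarmid and Yolov]\label{thm:MY}
If $G$ has at least $3$ vertices and $\delta(G)\ge\bh(G)$, then $G$ is Hamiltonian.
\end{thm}

The graph $K_{r,r+1}$ shows that this bound is tight.
However, that graph has only $2\bh-1$ vertices, and at such orders
Theorem~\ref{thm:MY} already follows from Dirac's theorem.
Our main theorem says that for larger graphs the true threshold is half as big.

\begin{thm}\label{thm:main}
A graph $G$ with at least $5\bh(G)$ vertices is Hamiltonian if $\delta(G)\ge\bh(G)/2$.
\end{thm}

The degree bound is sharp however large the graph is.
For $m\ge1$ and $n\ge4m$, let $G_{n,m}=K_m\vee(mK_1\cup K_{n-2m})$, where $\vee$ denotes the join.
Deleting $K_m$ leaves $m+1$ components, so $G_{n,m}$ is not Hamiltonian.
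It has an $(m,2m)$-bipartite-hole but no $(m+1,m+1)$-bipartite-hole.
Thus $\bh(G_{n,m})=2m+1$, while $\delta(G_{n,m})=m$.

In fact the degrees need only match the \emph{smaller} side of the forbidden hole.

\begin{thm}\label{thm:st}
Let $1\le s\le t$, and let $G$ be a graph with $n\ge5(s+t-1)$ vertices and no $(s,t)$-bipartite-hole.
Each of the following implies that $G$ is Hamiltonian:
\begin{description}
\item{(a)} $\delta(G)\ge s$;
\item{(b)} for each $1\le m<s$, fewer than $m$ vertices have degree at most $m$;
\item{(c)} $G$ is $2$-connected and its vertices of degree less than $s$ are pairwise adjacent.
\end{description}
\end{thm}

The graphs $G_{n,m}$ show that (a) is sharp for all $2\le s\le t$,
and that no value of $m$ can be omitted from (b).
Let $\sigma_2(G)$ be the least degree sum of two non-adjacent vertices (infinite if $G$ is complete).
By (c), a 2-connected graph with $n\ge5\bh(G)$ is Hamiltonian if $\sigma_2(G)\ge\bh(G)$.

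We do not know the best constant in place of $5$ in Theorem~\ref{thm:main}; see Section~\ref{sec:end}.
It is at least $2$, because of $K_{r,r+1}$.
The next result attains $2$ asymptotically when the forbidden hole is unbalanced, that is, when $s=o(t)$.

\begin{thm}\label{thm:unbalanced}
Let $1\le s\le t$, and let $G$ be a graph with $n\ge2t+35s$ vertices and no $(s,t)$-bipartite-hole.
If $\delta(G)\ge(s+t-1)/2$, then $G$ is Hamiltonian.
\end{thm}

With no assumption on $n$, we can give an exact answer in terms of
the connectivity $\kappa(G)$ and the stability number $\alpha(G)$.

\begin{thm}\label{thm:region}
Let $a,k,D$ be integers with $2\le k\le D$, and let $G$ be a $k$-connected graph
with $\alpha(G)\le a$ and $\sigma_2(G)\ge2D-1$. Then $G$ is Hamiltonian if
\[
\bh(G)\le d(D-d+1)\quad\text{for every integer $d$ with } k\le d\le\min\{a-1,D\}.
\]
\end{thm}

This is sharp for every choice of $a$, $k$ and $D$.
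Indeed, for each $d$ in the range, the non-Hamiltonian graph $K_d\vee(d+1)K_{D-d+1}$ has
$\kappa=d$, $\alpha=d+1$, $\delta=D$ and $\bh=d(D-d+1)+1$.
For non-complete $G$, taking $k=2$ and $a=D=\lceil\sigma_2(G)/2\rceil$ gives:

\begin{thmcoro}\label{cor:NW}
A $2$-connected graph $G$ is Hamiltonian if $\sigma_2(G)\ge\max\{2\alpha(G)-1,\ \bh(G)+2\}$,
and in particular if $\delta(G)\ge\max\{\alpha(G),\ \bh(G)/2+1\}$.
\end{thmcoro}

Theorems~\ref{thm:main}, \ref{thm:st} and~\ref{thm:region} all come from one structural statement.
It says that every non-Hamiltonian graph has a part resembling $K_d$ joined to $d+1$ disjoint cliques.

\begin{thm}\label{thm:structure}
Let $G$ be a non-Hamiltonian graph with $n\ge3$ vertices.
Then for some $d\ge\max\{\kappa(G),1\}$ there are pairwise remote non-empty sets $L_0,\dots,L_d$
such that each vertex of $L_i$ has degree at most $|L_i|+d-1$.

If also $G$ has no $(s,t)$-bipartite-hole and $n\ge5(s+t-1)$, then the sets can be chosen
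so that some $d$ of them have fewer than $s$ vertices in total.
\end{thm}

Finally, we apply Theorem~\ref{thm:st} to edge-disjoint Hamilton cycles.

\begin{thmcoro}\label{cor:disjoint}
Let $r\ge0$ be an integer. A graph $G$ with at least $5(r+1)(\bh(G)+1)$ vertices and
$\delta(G)\ge\bh(G)/2+2r$ has $r+1$ edge-disjoint Hamilton cycles.
\end{thmcoro}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Related work}

Theorem~\ref{thm:MY} has been strengthened several times.
Li and Liu~\cite{LL} showed that a 2-connected graph with $\sigma_2\ge2\bh$ is Hamiltonian,
and Ellingham, Huang and Wei~\cite{EHW} lowered the bound to $2\bh-1$.
Cheng and Tang~\cite{CT} then determined the non-Hamiltonian graphs with $\delta\ge\bh-1$,
and the 2-connected ones with $\sigma_2\ge2\bh-2$.
There are also versions for pancyclicity~\cite{DMS}, for cycles through the vertices of
large degree~\cite{EHW,LLT}, and with a Fan-type condition~\cite{LYZ}.
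In all of these the degree threshold is $\bh$ up to an additive constant.

Theorem~\ref{thm:region} contains several earlier results.
The case $k=2$, $D=\bh(G)\ge2$ gives the bound of~\cite{EHW}, since $d(D-d+1)\ge D$ for $1\le d\le D$.
The case $a\le k=D$, where the range of $d$ is empty, is the Chv\'atal--Erd\H{o}s theorem~\cite{CE}
that $\kappa\ge\alpha$ forces a Hamilton cycle.
Since $\bh\le n-\delta$, Corollary~\ref{cor:NW} contains the theorem of Nash-Williams~\cite{NW}
that a 2-connected graph with $\delta\ge\max\{\alpha,(n+2)/3\}$ is Hamiltonian.

Condition (b) of Theorem~\ref{thm:st} is P\'osa's condition~\cite{posa62},
imposed for $m<s$ rather than for $m<n/2$.
Forbidding an $(s,t)$-bipartite-hole bounds from below the neighbourhood of each $s$-set.
Conditions of this kind were studied for sets of fixed size by Faudree, Gould, Jacobson and Lesniak~\cite{FGJL},
and for pairs by Broersma, van den Heuvel and Veldman~\cite{BHV}.
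Hefetz, Krivelevich and Szab\'o~\cite{HKS} treat much sparser graphs without large holes,
but they need small sets to expand by a large factor.

For $r+1$ edge-disjoint Hamilton cycles, the condition in~\cite{MY} is $\delta\ge(r+1)\bh+3r$.
Hu, Li and Liu~\cite{HLL} showed that, when $n$ is unrestricted, the threshold has order
$\bh+r+r\bh/\log(r+2)$.
Corollary~\ref{cor:disjoint} shows that the mixed term disappears for large graphs.

Our proofs build on two known ideas.
The first is Veldman's method of $D_\lambda$-cycles~\cite{veldman}, which Fraisse~\cite{fraisse}
used to extend the theorem of Nash-Williams.
Lemmas~\ref{lem:exchange} and~\ref{lem:blocks} are Veldman's argument,
with the order of a component replaced by a general rank.
His version already suffices for Theorem~\ref{thm:region} under the stronger assumption $\delta\ge D$.
The second idea is to rotate both ends of a path, as in~\cite{posa76,HKS,MY}.
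The new ingredients are the rank used for Theorem~\ref{thm:structure}
and the argument of Section~\ref{sec:rot}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Remote sets in non-Hamiltonian graphs}\label{sec:remote}

Let $N(S)$ be the set of vertices outside $S$ with a neighbour in $S$, and let $N[S]=S\cup N(S)$.
If $G$ has $n$ vertices and no $(s,t)$-bipartite-hole, then
\begin{equation}\label{eq:expand}
|N[S]|\ge n-t+1\quad\text{whenever } |S|\ge s.
\end{equation}
We identify a component with its vertex set.
A \emph{rank} is a map $\rho$ from the non-empty vertex sets to a totally ordered set,
such that $\rho(W)<\rho(W')$ whenever $W\subsetneq W'$.

In this section and the next, $G$ is a 2-connected non-Hamiltonian graph on $n$ vertices, and $\rho$ is any rank.
Choose a cycle $C$ so that the largest rank $\mu$ of a component of $G-V(C)$ is least possible.
Subject to this, let there be as few components of rank $\mu$ as possible.
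Let $B_0$ be one of them.
Orient $C$, and list $X=N(B_0)$ as $x_1,\dots,x_d$ in order along $C$, with indices modulo $d$.
By 2-connectivity, $d\ge2$.

Call a set \emph{small} if it is empty or has rank less than $\mu$.
For $Q\subseteq V(C)\setminus X$, let $Q^*$ be the union of $Q$ and all components of $G-V(C)$
that have a neighbour in $Q$. Note that $Q^*$ is remote from $B_0$.

\begin{lemma}\label{lem:exchange}
Let $Q_1,Q_2\subseteq V(C)\setminus X$, and suppose that $Q_1^*$ and $Q_2^*$ are small and remote.
Then no cycle meets $B_0$ and contains all of $V(C)\setminus(Q_1\cup Q_2)$.
\end{lemma}

\begin{proof}
Suppose that $C'$ is such a cycle.
The sets $Q_1^*$, $Q_2^*$ and the components of $G-V(C)$ with no neighbour in $Q_1\cup Q_2$
are pairwise remote, and they cover all vertices outside $C'$.
So each component of $G-V(C')$ lies inside one of them.
Hence it is either small or a whole component of $G-V(C)$ other than $B_0$.
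This contradicts the choice of $C$.
\end{proof}

Let $\Sigma_i$ be the set of vertices of $C$ strictly between $x_i$ and $x_{i+1}$.
Replacing $\Sigma_i$ by a path through $B_0$ gives a cycle, so by Lemma~\ref{lem:exchange}
the set $\Sigma_i^*$ is not small.
Let $P_i$ be the shortest initial segment of $\Sigma_i$ for which $P_i^*$ is not small.
Let $b_i$ be the last vertex of $P_i$, and put $B_i=P_i^*$.
Then $B_i$ induces a connected subgraph, and $(P_i\setminus\{b_i\})^*$ is small.

\begin{lemma}\label{lem:blocks}
The sets $B_0,\dots,B_d$ are pairwise remote, each has rank at least $\rho(B_0)$, and $d\ge\kappa(G)$.
\end{lemma}

\begin{proof}
The bound on the ranks holds by construction, and $d\ge\kappa(G)$ because $X$ separates $B_0$ from $b_1$.
We have noted that $B_0$ is remote from the other sets.

Suppose that $B_i$ and $B_j$ are not remote, where $1\le i<j\le d$.
Then some path from a vertex $u\in P_i$ to a vertex $u'\in P_j$ has its interior outside $V(C)\cup B_0$.
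Let $Q_1$ and $Q_2$ be the parts of $P_i$ and $P_j$ strictly before $u$ and $u'$.
Choose the path so that $|Q_1|+|Q_2|$ is least.
Then $Q_1^*$ and $Q_2^*$ are remote, and both are small.
Go from $x_i$ through $B_0$ to $x_j$, backwards along $C$ to $u$, along the path to $u'$,
and forwards along $C$ to $x_i$.
This cycle contradicts Lemma~\ref{lem:exchange}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Bipartite holes from rotations}\label{sec:rot}

We keep the notation of Section~\ref{sec:remote}.
Form a cyclic list $\Lambda$ from $C$ by replacing each $P_i$ by the vertices of $B_i$,
in any order that ends with $b_i$.
Let $f_i$ be the first vertex of $B_i$ in this list.
From now on, cyclic order refers to $\Lambda$,
and $w^-$ and $w^+$ are the predecessor and successor of $w$ in $\Lambda$.
For $1\le i\le d$ put
\[
A_i=N[B_i]\setminus\{f_i\}.
\]
By Lemma~\ref{lem:blocks}, $N(B_i)\subseteq V(C)\setminus(P_1\cup\dots\cup P_d)$, so $N[B_i]\subseteq\Lambda$.
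Also $x_i\in A_i$ and $x_i^+=f_i$.

Think of $w\in A_i$ as the arc of $\Lambda$ running from $f_i$ to $w$.
For $i\ne j$ and distinct $w\in A_i$, $z\in A_j$, say that \emph{$w$ is inside $z$}
if $f_j,f_i,w,z$ occur in this cyclic order. The indices $i,j$ will always be specified.

\begin{lemma}\label{lem:rot}
Let $i,j\in\{1,\dots,d\}$ be distinct, and let $w\in A_i$.
\begin{description}
\item{(a)} If the cyclic order is $f_i,w,f_j$, then $w^-\notin N[B_j]$.
If it is $f_i,f_j,w$, then $w^+\notin N[B_j]$.
\item{(b)} Let $z\in A_j\setminus\{w\}$. If $w$ is inside $z$, then $w^-$ and $z^+$ are distinct and non-adjacent.
If neither is inside the other, then $w^-$ and $z^-$ are distinct and non-adjacent.
\end{description}
\end{lemma}

\begin{proof}
Let $R=u_1\dots u_m$ be a path that goes from $b_i$ forwards along $C$ to $x_j$ (its \emph{first part}),
then through $B_0$ to $x_i$, and then backwards along $C$ to $b_j$ (its \emph{second part}).
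The only vertices of $C$ that it misses are those of $P_i\setminus\{b_i\}$ and $P_j\setminus\{b_j\}$.
So by Lemma~\ref{lem:exchange}, no cycle contains $V(R)$.

The path $R$ meets $B_i$ only in $u_1$, and $B_j$ only in $u_m$.
Suppose that $u_p\in N(B_i)$ and $u_q\in N(B_j)$, so that $1<p,q<m$.
Write $u_p\link u_1$ and $u_m\link u_q$ for paths with interiors in $B_i$ and $B_j$ respectively.
Each line below is impossible, because it yields the displayed cycle containing $V(R)$.
\[
\begin{array}{lll}
\text{(R0)} & p=q+1: & u_1\dots u_q\link u_m\dots u_p\link u_1\\
\text{(R1)} & p\le q,\ u_{p-1}u_{q+1}\in E(G): & u_1\dots u_{p-1}u_{q+1}\dots u_m\link u_q\dots u_p\link u_1\\
\text{(R2)} & p>q,\ u_{p-1}u_{q-1}\in E(G): & u_1\dots u_{q-1}u_{p-1}\dots u_q\link u_m\dots u_p\link u_1\\
\text{(R3)} & p>q,\ u_{p+1}u_{q-1}\in E(G): & u_1\dots u_{q-1}u_{p+1}\dots u_m\link u_q\dots u_p\link u_1\\
\text{(R4)} & p>q,\ u_{p+1}u_{q+1}\in E(G): & u_1\dots u_q\link u_m\dots u_{p+1}u_{q+1}\dots u_p\link u_1
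\end{array}
\]
Now let $v=u_h$ lie in $N(B_i)\cup N(B_j)$.
If $v$ is in the first part, then $v^-=u_{h-1}$, and $v^+=u_{h+1}$ unless $v\in X$.
If $v$ is in the second part, then $v^-=u_{h+1}$, and $v^+=u_{h-1}$ unless $v\in X$.

(a) If $w\in B_i$, then the order is $f_i,w,f_j$ and $w^-\in B_i$, so we are done.
Otherwise $w=u_p\in N(B_i)$, and $u_{p-1}\notin N[B_j]$ by (R0).
This proves the claim unless $w$ is in the second part and $w=x_k$ for some $k$.
In that case $k\ne j$, and $w^+=f_k\in B_k$ lies outside $N[B_j]$.

(b) If $w\in B_i$, then $w^-\in B_i$, and the order is $f_j,f_i,w,z$ or $f_j,z,f_i,w$.
The claim then follows from (a), applied to $z$ with $i$ and $j$ exchanged.
If $z\in B_j$, then either $z$ is inside $w$ and there is nothing to prove, or the order is $f_i,w,f_j,z$.
In the latter case $z^-\in B_j$, and (a) applies.

So let $w=u_p\in N(B_i)$ and $z=u_q\in N(B_j)$.
Suppose that $w$ is inside $z$. Then both lie in the first part and $p<q$.
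If $z\notin X$, then $(w^-,z^+)=(u_{p-1},u_{q+1})$ and we use (R1).
If $z=x_k$, then $k\ne i$, the order is $f_i,w,f_k$, and $z^+\in B_k$, so we use (a).
If neither of $w,z$ is inside the other, there are four possible cyclic orders:
\[
\begin{array}{llll}
f_i,w,f_j,z: & p<q, & (w^-,z^-)=(u_{p-1},u_{q+1}), & \text{use (R1);}\\
f_i,z,w,f_j: & p>q, & (w^-,z^-)=(u_{p-1},u_{q-1}), & \text{use (R2);}\\
f_i,z,f_j,w: & p>q, & (w^-,z^-)=(u_{p+1},u_{q-1}), & \text{use (R3);}\\
f_i,f_j,w,z: & p>q, & (w^-,z^-)=(u_{p+1},u_{q+1}), & \text{use (R4).}
\end{array}
\]
This completes the proof.
\end{proof}

The next lemma is the main step. If there is no large hole, then $d$ of the sets $B_i$
together dominate almost all of a large graph.
This supplies so many arcs that two large families of them are related in a uniform way,
and Lemma~\ref{lem:rot} turns those families into a hole.

\begin{lemma}\label{lem:count}
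Suppose that $G$ has no $(s,t)$-bipartite-hole, and that every $d$ of the sets $B_0,\dots,B_d$
have at least $s$ vertices in total. Then $n\le5(s+t)-7$.
\end{lemma}

\begin{proof}
The set $B_0$ is remote from $B_1\cup\dots\cup B_d$, so $|B_0|\le t-1$.
If $|B_0|\ge s$, then in the same way $d\le t-1$, and \eqref{eq:expand} applied to $B_0$ gives $n\le3t-3$.
So we may assume that $|B_0|<s$.

Cut $\Lambda$ just before $f_1$, to obtain a linear order with $f_1<\dots<f_d$.
Let $\varphi$ be the least index with $|A_1\cup\dots\cup A_\varphi|\ge4s-3$,
or let $\varphi=d$ if there is none. We claim that
\begin{equation}\label{eq:two}
\Big|\bigcup_{i<\varphi}A_i\Big|\le4s-4
\qquad\text{and}\qquad
\Big|\bigcup_{j>\varphi}A_j\Big|\le4t-3.
\end{equation}
The first bound holds by the choice of $\varphi$. For the second we may assume that $\varphi<d$.

For each $w\in A_1\cup\dots\cup A_\varphi$, fix an index $i\le\varphi$ with $w\in A_i$.
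Call $w$ \emph{forward} if $f_i<w$, and \emph{backward} otherwise.
Choose a set $W$ of $2s-1$ of these vertices, all of the same kind, and let $\theta$ be its median.

Separately, for each $z\in\bigcup_{j>\varphi}A_j$, fix an index $j>\varphi$ with $z\in A_j$,
and call $z$ forward or backward according to whether $f_j<z$.
Split the vertices $z\ne\theta$ into four classes, by their kind and by whether $z<\theta$ or $z>\theta$.
It is enough to show that each class $Z$ has at most $t-1$ elements.

If $Z$ lies below $\theta$, let $W'=\{w\in W:w\ge\theta\}$. Otherwise let $W'=\{w\in W:w\le\theta\}$.
In both cases $|W'|=s$.
For $w\in W'$ and $z\in Z$ the fixed indices satisfy $f_i<f_j$, so the arcs are related as follows.
\begin{center}
\begin{tabular}{ll|cc}
$w$ & $z$ & $z<w$ & $w<z$\\ \hline
forward & forward & $z$ inside $w$ & neither\\
forward & backward & neither & $w$ inside $z$\\
backward & forward & $z$ inside $w$ & $z$ inside $w$\\
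backward & backward & $z$ inside $w$ & neither
\end{tabular}
\end{center}
All pairs in $W'\times Z$ fall into the same cell of this table.
By Lemma~\ref{lem:rot}(b), one of
\[
\big((W')^-,Z^+\big),\qquad \big((W')^+,Z^-\big),\qquad \big((W')^-,Z^-\big)
\]
is therefore a pair of remote sets, of sizes $s$ and $|Z|$.
Hence $|Z|\le t-1$, which proves~\eqref{eq:two}.

Now build a set $S$ by starting from $B_0$ and adding sets $B_i$ with $i\notin\{0,\varphi\}$,
one at a time, until $|S|\ge s$. This is possible by hypothesis.
If $c$ sets are added, then $|B_0|+c\le s$.
Since $x_i\in A_i$ for each $i$, the set $N[S]$ is covered by
$B_0$, the vertex $x_\varphi$, the vertices $f_i$ of the $c$ added sets, and $\bigcup_{i\ne\varphi}A_i$.
By \eqref{eq:expand} and~\eqref{eq:two},
\[
n-t+1\le s+1+(4s-4)+(4t-3),
\]
as required.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Extremal conditions for Hamilton cycles}

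We first prove the structure theorem, and then read off its consequences.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Suppose that $G$ is not 2-connected. Then $G-x$ is disconnected for some vertex $x$.
Partition $V(G)\setminus\{x\}$ into remote non-empty sets $L_0,L_1$ with $|L_0|\le|L_1|$.
These satisfy the first statement with $d=1$.
Under the further hypotheses $|L_1|\ge(n-1)/2\ge t$, and so $|L_0|<s$.

Now let $G$ be 2-connected. Write $\Delta(L)$ for the largest degree in $G$ of a vertex of $L$, and put
\[
g(W)=\max_{\emptyset\ne L\subseteq W}\big(|L|-\Delta(L)\big),\qquad \rho(W)=\big(g(W),|W|\big).
\]
Order these pairs lexicographically. Since $g$ cannot decrease when $W$ grows, $\rho$ is a rank.
Take the sets $B_0,\dots,B_d$ of Section~\ref{sec:remote} for this rank.
We have $\Delta(B_0)\le|B_0|-1+d$, so Lemma~\ref{lem:blocks} gives $g(B_i)\ge g(B_0)\ge1-d$ for each $i$.
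Thus each $B_i$ has a non-empty subset $L_i$ with $\Delta(L_i)\le|L_i|+d-1$.
This proves the first statement, and the second follows from Lemma~\ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:st} and~\ref{thm:main}]
Suppose that the graph $G$ in Theorem~\ref{thm:st} is not Hamiltonian.
By Theorem~\ref{thm:structure}, some $d$ of the sets $L_i$ have a union $L$ of size $m$, where $1\le m<s$.
These $d$ sets are non-empty, so each of them satisfies $|L_i|+d-1\le m$.
Hence all $m$ vertices of $L$ have degree at most $m$, and (a) and (b) both fail.
If $G$ is 2-connected, then $d\ge2$, so $L$ contains two non-adjacent vertices and (c) fails too.

For Theorem~\ref{thm:main}, choose $s\le t$ with $s+t-1=\bh(G)$ such that $G$ has no $(s,t)$-bipartite-hole.
Then $s\le\lceil\bh(G)/2\rceil\le\delta(G)$, so (a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
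Suppose that $G$ is not Hamiltonian.
Take $L_0,\dots,L_d$ from Theorem~\ref{thm:structure}, with sizes $\ell_0\le\dots\le\ell_d$.
One vertex from each set gives a stable set, so $k\le d\le a-1$.
If $d>D$, then $\bh(G)\ge\alpha(G)>D$, contrary to the hypothesis for the admissible value $D$.

So $q=D-d+1$ is positive.
A vertex of $L_0$ and a vertex of $L_1$ have degree sum at most $\ell_0+\ell_1+2d-2$.
Hence $\ell_0+\ell_1\ge2q-1$, and $\ell_1\ge q$.
Shrink $L_2,\dots,L_d$ to size $\ell_1$, so that the sets have $M=\ell_0+d\ell_1$ vertices in total.

Unions of these sets take the sizes $j\ell_1$ and $j\ell_1+\ell_0$ for $0\le j\le d$.
Consecutive sizes differ by at most $\gamma=\max\{\ell_0,\ell_1-\ell_0\}$.
So whenever $s,t\ge1$ and $s+t\le M-\gamma+1$, some union has between $s$ and $s+\gamma-1$ vertices,
and the remaining sets have at least $t$. This gives an $(s,t)$-bipartite-hole. Therefore
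\[
\bh(G)>M-\gamma=\min\{d\ell_1,\ (d-2)\ell_1+(\ell_0+\ell_1)+\ell_0\}\ge dq,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbalanced}]
Note that $\delta(G)\ge s$.
If $t<10s$, then $n>5(s+t)$ and Theorem~\ref{thm:st} applies.
So let $t\ge10s$, and suppose that $G$ is not Hamiltonian.
The graph is 2-connected, for otherwise deleting a vertex would leave remote sets
of sizes at least $\delta(G)\ge s$ and at least $(n-1)/2\ge t$.

Use Sections~\ref{sec:remote} and~\ref{sec:rot} with the rank $\rho(W)=|W|$, and let $\lambda=|B_0|$.
Each $B_i$ has at least $\lambda$ vertices.
If $\lambda\ge s$, then $d\lambda\le t-1$, so $|N[B_0]|=\lambda+d\le t$, contrary to~\eqref{eq:expand}.
Hence $\lambda<s$, and $d\ge\delta(G)-\lambda+1\ge\delta(G)-s+2$. It follows that
\[
K:=\lfloor d/s\rfloor\ge\frac{\delta(G)-2s+3}{s}>\frac{t-3s}{2s}>3.
\]
Split $B_1,\dots,B_{Ks}$ into $K$ groups of $s$ consecutive sets.
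The groups span disjoint intervals of $\Lambda$.
Let $I$ and $J$ be the two shortest intervals, so that $|I|+|J|\le2n/K$.
Let $S$ and $T$ be the unions of the corresponding groups.

Let $Y$ be the interval of $\Lambda$ after $I$ and before $J$.
If $w\in Y\cap N[S]$, then $w^-\notin N[T]$ by Lemma~\ref{lem:rot}(a).
Hence $|Y\cap N[S]|+|Y\cap N[T]|\le|Y|+1$.
By symmetry the same holds for the interval after $J$ and before $I$.
As $N[S]$ and $N[T]$ lie in $\Lambda$, inequality~\eqref{eq:expand} gives
\[
2(n-t+1)\le|N[S]|+|N[T]|\le n+2+|I|+|J|\le n+2+2n/K.
\]
Thus
\[
n\le2t+\frac{4t}{K-2}<2t+\frac{8st}{t-7s}<2t+27s,
\]
a contradiction.
\end{proof}

We end the section with edge-disjoint cycles. The deletion step is the one used in~\cite{MY}.

\begin{proof}[Proof of Corollary~\ref{cor:disjoint}]
Choose $s\le t$ with $s+t-1=\bh(G)$ such that $G$ has no $(s,t)$-bipartite-hole.
Let $G'$ be obtained by deleting the edges of at most $r$ Hamilton cycles. Then $\delta(G')\ge s$.
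An $s$-set loses at most $2rs$ neighbours, so $G'$ has no $(s,t+2rs)$-bipartite-hole.
Since $s+t+2rs\le(r+1)(\bh(G)+1)$, Theorem~\ref{thm:st} gives a Hamilton cycle in $G'$.
We can therefore find $r+1$ cycles one after another.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Concluding remarks}\label{sec:end}

We have found the exact minimum degree that forces a Hamilton cycle in a graph with no
$(s,t)$-bipartite-hole, provided that $n\ge5(s+t-1)$.
The degree bound is optimal, but we have not shown that the bound on $n$ is.
The ideal statement would be that $\delta(G)\ge\bh(G)/2$ suffices whenever $n\ge2\bh(G)$.

As it stands, this is false. In the Petersen graph every three vertices have at least five
neighbours outside themselves, so there is no $(3,3)$-bipartite-hole.
Thus $n=10$, $\delta=3$ and $\bh\le5$, and the graph is not Hamiltonian.
We know of no other exception on at least three vertices, and we leave open whether there is one.

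Our results restrict any further exception $G$.
Let $s\le t$ attain the minimum in the definition of $\bh(G)$.
Theorems~\ref{thm:main} and~\ref{thm:unbalanced} give $n<\min\{5\bh(G),\,2t+35s\}$.
Also $G$ is 2-connected, as in the proof of Theorem~\ref{thm:unbalanced},
since $\delta(G)\ge s$ and $\lceil(n-1)/2\rceil\ge t$.
So by Corollary~\ref{cor:NW}, either $\alpha(G)>\delta(G)$ or $\delta(G)<\bh(G)/2+1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
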